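\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\skel}{skel}
\DeclareMathOperator{\tw}{tw}
\newcommand{\emb}{\mathcal{E}}
\renewcommand{\qed}{\hfill $\square$}

\begin{document}
\title{NodeTrix Planarity of Partial 2-Trees:\\ A Short Proof by Binary Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Di Giacomo, Liotta, Patrignani, Rutter, and Tappini proved that NodeTrix planarity with fixed sides can be tested in $O(k^{3k+\frac32}\cdot n)$ time when all clusters have at most $k$ vertices and collapsing them yields a partial 2-tree. We give a short proof of this theorem. We show that the feasible orders of the matrices are the solutions of a binary constraint satisfaction problem whose treewidth is no larger than that of the collapsed graph, so that variable elimination finds them. The same reduction gives their linear-time test for $k=2$. It also gives an $O(k!^{\,t+1}\cdot n)$-time test for every fixed treewidth $t\ge2$, with no connectivity assumption.
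\end{abstract}

\section{Introduction}

A NodeTrix representation, proposed by Henry \emph{et al.}~\cite{hfm}, shows each cluster of a graph as an adjacency matrix and each edge between clusters as a curve. In the \emph{fixed sides} scenario the input says on which side of a matrix each curve ends, and the task is to order the rows and columns so that the curves can be drawn without crossings. Da Lozzo \emph{et al.}~\cite{ddfp} showed that this problem is NP-complete, and that it takes linear time once the orders are given.

Di Giacomo \emph{et al.}~\cite{dlprt} studied clusters of size at most $k$. Their main theorem is an $O(k^{3k+\frac32}\cdot n)$-time algorithm for $n$-vertex instances whose \emph{frame}, the graph obtained by collapsing the clusters, is a partial 2-tree. For arbitrary frames they gave a different linear-time algorithm for $k=2$, and proved NP-completeness for $k\ge3$. Liotta \emph{et al.}~\cite{lrt} later combined SPQR-trees, FPQ-trees, and sphere-cut decompositions to prove fixed-parameter tractability in $k$ and the treewidth of the frame. They assume a biconnected frame, so their result does not cover all partial 2-trees.

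We derive the following from a single reduction.
\begin{itemize}
\item NodeTrix planarity with fixed sides can be tested in $O(k!^3\cdot n)$ time when the frame is a partial 2-tree, and a representation can be computed within the same bound. As $k!^3\le k^{3k}$, this proves the main theorem of~\cite{dlprt}.
\item For every fixed $t\ge2$, time $O(k!^{\,t+1}\cdot n)$ suffices for frames of treewidth at most $t$, whether biconnected or not.
\item For $k=2$, time $O(n)$ suffices for all frames, as first shown in~\cite{dlprt}.
\end{itemize}

The proof in~\cite{dlprt} attaches a wheel to each order of each cluster. It propagates internal and external sequences of these wheels, and then compatible pairs of orders, through a decomposition of the frame. This takes separate rules for three types of nodes and a further procedure for cut-vertices. We instead replace each cluster by a star, which does not depend on the order. In every skeleton of the SPQR-trees of the resulting graph, the order of one cluster dictates the whole embedding. Planarity then amounts to saying that the clusters of a skeleton dictate the same embedding, together with one local condition at cut-vertices. These equalities can be arranged along a graph of small treewidth, and no dynamic program over embeddings is needed.

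Several ingredients come from earlier work. Expressing a given order as a constraint on the edges around a vertex is the approach of~\cite{ddfp}. Our star is the wheel of~\cite{dlprt} without its rim, and is a special case of the constraint trees of Gutwenger \emph{et al.}~\cite{gkm}. Decomposing the expanded graph, rather than the frame, is how~\cite{gkm} and the case $k=2$ of~\cite{dlprt} proceed. Lemma~\ref{le:local} is a version of the description of planar embeddings by dependencies among rotations, due to Bl\"asius and Rutter~\cite{br} and applied to hybrid planarity in~\cite{lrt2}. Our contribution is the reduction to binary constraints for all $k$, with the treewidth bound of Lemma~\ref{le:width}. We use none of the results of these papers in the proofs.

Section~\ref{se:prelim} fixes the definitions and two standard tools. Section~\ref{se:star} introduces the stars, and Section~\ref{se:main} proves the main theorem. Section~\ref{se:general} treats other frames, and Section~\ref{se:open} lists open problems.

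\section{Preliminaries}\label{se:prelim}

A \emph{flat clustered graph} is a simple graph $(V,E)$ with a partition $\mathcal C$ of $V$ into \emph{clusters}. We write $n=|V|$, and $k$ for the largest size of a cluster. A cluster with one vertex is \emph{trivial}. Edges between different clusters are \emph{inter-cluster edges}.

In a \emph{NodeTrix representation} the clusters occupy disjoint parts of the plane. A trivial cluster is a point, which we call the \emph{port} of its vertex. Any other cluster is an axis-parallel square showing its adjacency matrix, with rows and columns in the same order $\pi=v^1,\dots,v^q$. Each of its vertices $v$ has four \emph{ports} $v_T,v_R,v_B,v_L$, where its column or row meets the top, right, bottom, and left side. Clockwise, the ports appear in the order
\begin{equation}\label{eq:ports}
v^1_T,\dots,v^q_T,\quad v^1_R,\dots,v^q_R,\quad v^q_B,\dots,v^1_B,\quad v^q_L,\dots,v^1_L .
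\end{equation}
A \emph{side assignment} $\Phi$ prescribes, for every inter-cluster edge $(u,v)$, a port of $u$ and a port of $v$. The edge is drawn as a simple arc between them. The representation is \emph{planar} if the interior of each arc avoids all clusters and all other arcs, and $G=(V,E,\mathcal C,\Phi)$ is \emph{NodeTrix planar} if such a representation exists. A \emph{permutation assignment} $\Pi$ chooses an order for every non-trivial cluster.

The \emph{frame} $F$ has one vertex per cluster and one edge per inter-cluster edge. A \emph{partial 2-tree} is a graph of treewidth at most two, parallel edges being ignored. (In~\cite{dlprt} the inter-cluster edges are first subdivided. This does not affect whether $F$ is a partial 2-tree, and we do not need it.) The treewidth $\tw$ does not grow under taking minors. Gluing two graphs along a clique gives a graph whose treewidth is the larger of the two; see~\cite{diestel}.

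The \emph{rotation} of a vertex in a drawing is the clockwise cyclic order of its edges. A \emph{planar embedding} is the family of rotations of a crossing-free drawing. A \emph{block} is a maximal connected subgraph with no cut-vertex of its own.

\medskip\noindent\textbf{SPQR-tree.}
We use unrooted SPQR-trees without Q-nodes~\cite{dt,gm,ht73}. Let $B$ be a block of a simple graph, and suppose that $B$ contains a cycle. Each node $\mu$ of its SPQR-tree has a \emph{skeleton} $\skel(\mu)$ on a subset of the vertices of $B$. The skeleton is a cycle, a \emph{bond} (two vertices joined by at least three edges), or a simple triconnected graph. Each edge of $B$ is a \emph{real} edge of exactly one skeleton. The other skeleton edges are \emph{virtual} and come in pairs, one pair for each tree edge $\mu\nu$. The edges of this pair belong to $\skel(\mu)$ and $\skel(\nu)$ and have the same two ends, which are the only vertices that these skeletons share. The nodes whose skeletons contain a given vertex form a subtree.

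The \emph{expansion} $B_e$ of an edge $e$ of $\skel(\mu)$ is $e$ itself if $e$ is real. Otherwise it is the graph formed by the real edges in the branch of the tree to which $e$ leads. The expansions of the edges of $\skel(\mu)$ partition the edges of $B$. Each $B_e$ is connected and contains the ends of $e$, and none of its other vertices lies in $\skel(\mu)$ or in another of these expansions. The tree and its skeletons have linear total size and can be computed in linear time.

\begin{property}[\cite{dt}]\label{pr:spqr}
The planar embeddings of $B$ correspond to the choices of a planar embedding for each skeleton, and can be assembled from them in linear time. For a vertex $v$ of $\skel(\mu)$, the rotation of $v$ in $B$ arises from its rotation in $\skel(\mu)$ by replacing each edge $e$ with the edges of $B_e$ at $v$, in some order.
\end{property}

\noindent\textbf{Constraint satisfaction.}
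A \emph{binary CSP} consists of variables with finite domains and of constraints, each a table of allowed values for one or two variables. Its \emph{constraint graph} joins two variables if they share a constraint.

\begin{property}[\cite{bodlaender,freuder}]\label{pr:csp}
Fix $t\ge1$. Consider a binary CSP with $N$ variables and constraints in total, domains of size at most $D$, and a constraint graph of treewidth at most $t$. In $O(D^{t+1}N)$ time one can find a solution or report that none exists.
\end{property}

We recall the algorithm. Eliminating a variable $x$ means replacing all tables that involve $x$ with one table on its current neighbors. For each choice of their values, the new table stores a value of $x$ that satisfies the old tables, and it forbids the choice if there is none. A tree decomposition, found in linear time~\cite{bodlaender}, gives an order in which every variable has at most $t$ neighbors when it is eliminated. Each of the $O(N)$ tables is consumed once, at cost $O(D^{t+1})$, and a solution is read off in reverse order.

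\section{NodeTrix Representations and Star Reductions}\label{se:star}

The \emph{star reduction} $H$ of $G$ has a vertex for each port. Each inter-cluster edge becomes an edge between its two prescribed ports. For each non-trivial cluster, $H$ has one more vertex, its \emph{center}, adjacent to all ports of the cluster. The \emph{star} of a cluster consists of its ports and its center, if it has one. Thus the stars are disjoint and connected, and contracting them turns $H$ into $F$. The graph $H$ is simple, it has at most $5n$ vertices, and its centers have degree at most $4k$.

Given $\Pi$, let $\pi_c$ be the order of the cluster with center $c$. Let $\rho_c$ be the cyclic order of the edges at $c$ that $\pi_c$ defines through~\eqref{eq:ports}.

\begin{lemma}\label{le:star}
$G$ has a planar NodeTrix representation with permutation assignment $\Pi$ if and only if $H$ has a planar embedding in which every center $c$ has rotation $\rho_c$.
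\end{lemma}
\begin{proof}
Given a representation, put each center in the middle of its square and join it to the ports by straight segments.

Conversely, contract the stars in the embedding of $H$. This gives an embedding of $F$ in which the edges of each non-trivial cluster are grouped by port, with the groups in the order~\eqref{eq:ports}. Draw $F$ accordingly. Clear a small disk around each former center and place the matrix inside it. The edges reach the disk in the cyclic order of their ports on the square. Hence they can be continued to these ports, without crossings, through the ring between the circle and the square. \qed
\end{proof}

Apart from filling in the matrices, this construction takes linear time: subdivide the edges of $F$, draw it with straight lines~\cite{schnyder}, and cross each ring along spirals.

\section{Testing NodeTrix Planarity for Partial 2-Trees}\label{se:main}

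By Lemma~\ref{le:star} we may assume that $H$ is planar. We take the SPQR-tree of every block of $H$ that contains a cycle. For a node $\mu$ of one of these trees, $C_\mu$ denotes the set of centers in $\skel(\mu)$. The frame is arbitrary until Theorem~\ref{th:main}.

\subsection{Feasible Permutation Assignments}

Let $\mu$ be a node of the tree of a block $B$, and let $c\in C_\mu$. A planar embedding $\emb$ of $\skel(\mu)$ \emph{agrees} with $\rho_c$ if the following holds. Whenever three edges at $c$ lie in the expansions of three distinct edges $e,f,g$ of $\skel(\mu)$, their cyclic order in $\rho_c$ is that of $e,f,g$ around $c$ in $\emb$.

\emph{At most one embedding agrees with $\rho_c$.} Indeed, the expansion of each skeleton edge at $c$ contains an edge at $c$, so $\rho_c$ determines the rotation of $c$ in $\emb$. This one rotation determines $\emb$. A cycle has only one embedding. The two rotations of a bond are the reverse of each other. A triconnected planar graph has just two embeddings by Whitney's theorem~\cite{whitney}, and as mirror images they differ at every vertex. We write $\emb_\mu(\rho_c)$ for the agreeing embedding, when it exists.

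Two blocks \emph{alternate} in $\rho_c$ if there are edges $e,e'$ of one and $f,f'$ of the other that appear in $\rho_c$ in the cyclic order $e,f,e',f'$.

\begin{lemma}\label{le:local}
$H$ has a planar embedding in which every center $c$ has rotation $\rho_c$ if and only if
\begin{enumerate}
\item[(a)] for every center $c$, no two blocks alternate in $\rho_c$; and
\item[(b)] for every node $\mu$, the embeddings $\emb_\mu(\rho_c)$ with $c\in C_\mu$ all exist and are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $H$ has such an embedding. Two edges of a block lie on a cycle of that block. Two alternating blocks would therefore contain cycles that cross at $c$ and meet nowhere else, which is impossible. This gives~(a). By Property~\ref{pr:spqr}, the embedding induced on $\skel(\mu)$ agrees with $\rho_c$ for every $c\in C_\mu$. This gives~(b).

Now assume (a) and (b). Give each skeleton the common embedding from~(b), or any planar embedding if it contains no center. By Property~\ref{pr:spqr} this embeds every block $B$. We claim that the rotation of a center $c$ in $B$ is the restriction of $\rho_c$ to $B$. It suffices to compare the two cyclic orders on any three edges of $B$ at $c$. Attach each of these edges as a leaf to the node in which it is real, and let $\mu$ be the node where the paths between the three leaves meet. The edges lie in three distinct expansions of $\skel(\mu)$, and so their common end $c$ is in $C_\mu$. Both the rotation of $c$ in $B$ and $\rho_c$ order them as $\emb_\mu(\rho_c)$ does. This proves the claim.

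It remains to join the blocks. Two disjoint plane graphs can be glued at a vertex by inserting the rotation of the second, cut open at any angle, into any angle of the first. To see this, make the face at the cut the outer face of the second graph and draw that graph inside the chosen angle. No other rotation changes.

Start with the disjoint union of the blocks, and identify the copies of one cut-vertex at a time. These copies lie in different components of the current graph, because blocks and cut-vertices form a forest. If the cut-vertex is not a center, glue in any way. If it is a center $c$, write $\rho_c$ as a list and choose a block whose first and last edges are closest in this list. Its edges are consecutive, since otherwise~(a) would force another block to lie entirely between them. Glue the other blocks at $c$ by induction and insert this one last. The resulting rotation is $\rho_c$. \qed
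\end{proof}

\subsection{The Constraint Graph}

The equalities in~(b) need only be imposed along a connected graph on $C_\mu$, which we choose as follows. Let $J_\mu$ be the simple graph on $C_\mu$ in which two centers are adjacent if an edge of $\skel(\mu)$ joins them. Obtain a connected graph $K_\mu$ from $J_\mu$ by repeatedly adding an edge between two different components. Let $K$ be the graph on all centers whose edges are those of the graphs $K_\mu$.

\begin{lemma}\label{le:width}
$\tw(K)\le\max\{1,\tw(F)\}$.
\end{lemma}
\begin{proof}
We first show that $J_\mu$ is a minor of $F$. For each edge $cc'$ of $J_\mu$, choose a skeleton edge $e$ joining $c$ and $c'$, and a path $P_{cc'}$ from $c$ to $c'$ in its expansion $B_e$. In $B$, the pair $\{c,c'\}$ separates the inner vertices of $P_{cc'}$ from the rest of $C_\mu$ and from the inner vertices of the other chosen paths. The same holds in $H$, as a path between two vertices of a block stays in that block.

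A star other than those of $c$ and $c'$ is connected and avoids $\{c,c'\}$. Hence, if it meets $P_{cc'}$, it contains no vertex of $C_\mu$ and meets no other chosen path. Contracting the stars thus turns each $P_{cc'}$ into a walk from $c$ to $c'$ whose other vertices are outside $C_\mu$ and on no other such walk. So $F$ contains a subdivision of $J_\mu$. Joining components by single edges cannot raise the treewidth, except from $0$ to $1$. Therefore $\tw(K_\mu)\le\max\{1,\tw(F)\}$.

Next, root the SPQR-tree of a block and unite its graphs $K_\mu$ from the top down. Each new $K_\mu$ meets the earlier ones exactly in the centers among the two ends of the virtual edge leading to its parent $\nu$. If both ends are centers, they are adjacent in $J_\mu$ and in $J_\nu$. So every step glues along a clique. Finally, the graphs obtained for different blocks are glued one at a time along at most one vertex, following the forest of blocks and cut-vertices. None of these steps exceeds the bound. \qed
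\end{proof}

\subsection{The Algorithm}

\begin{theorem}\label{th:reduction}
In $O(k^4\,k!^2\cdot n)$ time one can either conclude that $G$ is not NodeTrix planar, or construct a binary CSP with $O(n)$ variables and constraints, domains of size at most $k!$, and treewidth at most $\max\{1,\tw(F)\}$, whose solutions are exactly the permutation assignments of the planar NodeTrix representations of $G$. A solution can be turned into a representation within the same time.
\end{theorem}
\begin{proof}
Build $H$, and reject as soon as it has more than $15n$ edges, or if it is not planar~\cite{ht74}. Otherwise compute its blocks, their SPQR-trees, a planar embedding of each skeleton, and the graphs $K_\mu$. This takes $O(n)$ time.

The variables are the orders $\pi_c$, and the constraints are:
\begin{itemize}
\item for each center $c$, no two blocks alternate in $\rho_c$;
\item for each node $\mu$ and each $c\in C_\mu$, the embedding $\emb_\mu(\rho_c)$ exists;
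\item for each node $\mu$ and each edge $cc'$ of $K_\mu$, we have $\emb_\mu(\rho_c)=\emb_\mu(\rho_{c'})$.
\end{itemize}
Since $K_\mu$ is connected, these constraints are equivalent to (a) and (b). By Lemmas~\ref{le:star} and~\ref{le:local}, the solutions are as stated. There are $O(n)$ constraints because the skeletons have total size $O(n)$. The constraint graph is $K$, so Lemma~\ref{le:width} bounds its treewidth.

To fill the tables, first list the edges of $B_e$ at $c$, for every skeleton edge $e$ and every center $c$ that is an end of $e$. In a rooted SPQR-tree these lists are obtained bottom-up as unions, and as a complement for the edge leading to the parent. This costs $O(k)$ per skeleton edge.

Given $\pi_c$, we test alternation on all quadruples of edges at $c$. We find the only candidate for $\emb_\mu(\rho_c)$ by picking one edge from each list at $c$, and we check it on all triples. An embedding is recorded as one bit for a triconnected skeleton, and as a cyclic order of at most $4k$ edges for a bond. Thus each of the at most $k!^2$ entries of a table costs $O(k^4)$ time.

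Given a solution, assemble the embedding of each block by Property~\ref{pr:spqr}. Use the rotation $\rho_c$ at each center, and concatenate the rotations of the blocks at all other cut-vertices. This is the embedding from the proof of Lemma~\ref{le:local}, and Lemma~\ref{le:star} turns it into a representation. \qed
\end{proof}

\begin{theorem}[{\cite[Theorem~2]{dlprt}}]\label{th:main}
Let $G=(V,E,\mathcal C,\Phi)$ have $n$ vertices and clusters of size at most $k$, and let its frame be a partial 2-tree. In time $O(k!^3\cdot n)$, and hence in time $O(k^{3k+\frac32}\cdot n)$, one can decide whether $G$ is NodeTrix planar with side assignment $\Phi$ and, if it is, compute a planar NodeTrix representation.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{th:reduction}, and solve the CSP by Property~\ref{pr:csp} with $t=2$ and $D=k!$. The total time is $O((k^4k!^2+k!^3)\cdot n)=O(k!^3\cdot n)$. \qed
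\end{proof}

\section{General Planar Frame Graphs}\label{se:general}

Only the last step used that the frame is a partial 2-tree. Solving the same CSP in other ways gives two further results, of which the second is~\cite[Theorem~4]{dlprt}.

\begin{theorem}\label{th:general}
NodeTrix planarity with fixed sides can be tested, and a representation computed if one exists,
\begin{enumerate}
\item[(i)] in $O(k!^{\,t+1}\cdot n)$ time if $\tw(F)\le t$, for every fixed $t\ge2$;
\item[(ii)] in $O(n)$ time for every frame if $k=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
For~(i), combine Theorem~\ref{th:reduction} with Property~\ref{pr:csp}. For~(ii), the variables in Theorem~\ref{th:reduction} are Boolean, and each forbidden table entry is a clause with at most two literals. The resulting 2SAT formula has size $O(n)$ and is solved in linear time~\cite{apt}. \qed
\end{proof}

\section{Conclusions and Open Problems}\label{se:open}

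With fixed sides, planarity imposes only unary and binary constraints on the orders of the matrices, and these constraints inherit the treewidth bound of the frame. This one fact yields both algorithms of~\cite{dlprt} and removes the biconnectivity assumption from the NodeTrix result of~\cite{lrt}. We have not revisited the hardness proofs of~\cite{dlprt}. Two questions remain.

\begin{enumerate}
\item Can the factor $k!^3$ in Theorem~\ref{th:main} be lowered to $2^{O(k)}$?
\item When the sides are free, the graph $H$ is no longer determined by the input. Is there a comparable reduction in that scenario?
\end{enumerate}

\end{document}
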